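\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}

\title{Separation of spherical point sets by hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many hyperplanes are needed, in the worst case, to put $N$ points of the unit sphere in $\R^d$ with mutual angles at least $\theta$ into different cells. For small $\theta$ and $N\ge\theta^{-2}$ the answer has order $\theta^{-1}\min\{d,\log N\}$. This is also the width of the first layer that a threshold network needs in order to memorize such data, which closes a gap left by Rajput, Sreenivasan, Papailiopoulos and Karbasi. For a fixed angle we find a sharp threshold $\log N/\kappa(\theta)$ with an explicit function $\kappa$. Above it, random hyperplanes isolate almost all points of every such set. Below it, there are sets in which no choice of hyperplanes isolates more than a vanishing fraction. As a consequence, we obtain the optimal number of measurements in one-bit compressed sensing with Lipschitz generative priors.
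\end{abstract}

\maketitle

\section{Introduction}

Suppose that $N$ points lie on the unit sphere $S^{d-1}$ and that any two of them form an angle of at least $\theta$. We want to cut $\R^d$ by hyperplanes, chosen with full knowledge of the points, until every point has a cell to itself. How many cuts are needed in the worst case? The question comes from the theory of neural networks, where the hyperplanes are the neurons of the first layer. Rajput, Sreenivasan, Papailiopoulos and Karbasi \cite{RSPK} showed that $O(\theta^{-1}\log N)$ random hyperplanes suffice, and they gave lower bounds of order $\theta^{-1/2}$ up to logarithmic factors.

We call a finite set $\X\subset S^{d-1}$ {\em $\theta$-separated} if all angles between its points are at least $\theta$. An {\em arrangement} $\A$ of size $m$ is a list of closed affine halfspaces $\{x:\ip{a_i}{x}\ge b_i\}$, $i=1,\ldots,m$. The {\em sign vector} $s_\A(x)\in\{0,1\}^m$ records which of them contain $x$, and points with the same sign vector form a {\em cell}.

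\begin{definition}[Isolation and error]
A point of $\X$ is {\em isolated} by $\A$ if its cell contains no other point of $\X$. If the points carry labels $y(x)\in\{-1,1\}$, the {\em error} of $\A$ is
$$
\err(\A,\X)=\min_{f:\{0,1\}^m\to\{-1,1\}}\ \frac{|\{x\in\X:\ f(s_\A(x))\ne y(x)\}|}{|\X|}.
$$
\end{definition}

The best $f$ takes a majority vote in each cell. So the error is at most half the fraction of points that are not isolated, and a lower bound on the error is stronger than a lower bound on that fraction. Our first result gives the order of the answer in all three parameters.

\begin{theorem}[Order of the number of cuts]\label{thm:order}
Let $0<\theta\le 1/10$, $d\ge2$ and $N\ge\theta^{-2}$, and put $\Lambda=\min\{d,\log N\}$.
\begin{enumerate}[(a)]
\item For every $\theta$-separated set of at most $N$ points in $S^{d-1}$, some arrangement of size at most $C\Lambda/\theta$ isolates all its points.
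\item There is a labelled $\theta$-separated set of at most $N$ points in $S^{d-1}$ on which every arrangement of size at most $c\Lambda/\theta$ has error at least $1/10$.
\end{enumerate}
The constants $C,c>0$ are absolute.
\end{theorem}

\begin{remark}[Counting cells]
The standard source of lower bounds is to compare the number of cells with the size of a $\theta$-separated set; see \cite{JLBB, ABK}. Applied in a subspace of the largest admissible dimension, it shows that isolating all points takes $c\,\theta^{-1}\min\{d,\log N/\log(1/\theta)\}$ hyperplanes. This already has the right power of $\theta$. It misses the order by a factor of up to $\log(1/\theta)$, and it does not lead to the exact constant that we describe next.
\end{remark}

\subsection{A sharp threshold}

Let $h(p)=-p\log p-(1-p)\log(1-p)$, let $Z$ be a standard normal variable, and let $\Phi$ be its distribution function. For $0<\theta<\pi/2$ define
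\begin{equation}\label{eq:kappa}
\kappa(\theta)=\E\, h\big(\Phi(\sigma Z)\big),\qquad\text{where}\quad \sigma=\sqrt{\frac{\rho}{1-\rho}},\quad \rho=\cos\theta .
\end{equation}
This is the entropy of the sign of $\sqrt\rho\,Z+\sqrt{1-\rho}\,Z'$ given $Z$, where $Z'$ is an independent copy of $Z$. It turns out to be exactly the amount of information that one cut can be relied on to provide.

\begin{theorem}[Sharp threshold]\label{thm:sharp}
Fix $0<\theta<\pi/2$ and $0<\e<1$, write $\kappa=\kappa(\theta)$, and let $N$ be sufficiently large.
\begin{enumerate}[(a)]
\item Let $m\ge(1+\e)\kappa^{-1}\log N$. For every $\theta$-separated set of $N$ points, in any dimension, the expected fraction of points not isolated by $m$ independent uniformly random hyperplanes through the origin is at most $N^{-c(\theta,\e)}$, where $c(\theta,\e)>0$.
\item There is a labelled $\theta$-separated set of at most $N$ points in dimension $\lceil\log^4N\rceil$ with the following two properties.
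\begin{enumerate}[(i)]
\item Every arrangement of size at most $(1-\e)\kappa^{-1}\log N$ has error at least $1/2-\e$. In particular, it isolates at most a $2\e$ fraction of the points.
\item Every arrangement of size at most $(2-\e)\kappa^{-1}\log N$ has positive error.
\end{enumerate}
\end{enumerate}
\end{theorem}

Thus, for isolating almost all points of a worst-case set, hyperplanes that ignore the data are asymptotically as good as the best possible ones.

For example, if $\theta=\pi/3$ then $\Phi(\sigma Z)$ is uniform on $[0,1]$ and $\kappa=1/2$, so the threshold is $2\log N$. We have $\kappa(\theta)\to\log2$ as $\theta\to\pi/2$, and
$$
\lim_{\theta\to0}\frac{\kappa(\theta)}{\theta}=\frac1{2\sqrt\pi}\int_\R h(\Phi(t))\,dt\approx0.51 .
$$
A random hyperplane separates two points at angle $\theta$ with probability $\theta/\pi\approx0.32\,\theta$, so a union bound over the other points does not reach the threshold.

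\subsection{Threshold networks}

In a layered threshold network, each neuron of the first layer reports whether the input lies in some halfspace, and the later layers see only these reports. The output is therefore a function of a sign vector. Conversely, two further layers can compute any function of the sign vector. A network {\em memorizes} a labelled set if it outputs the right label at every point. Theorem~\ref{thm:order} now reads as follows.

\begin{corollary}[Width of the first layer]
Under the assumptions of Theorem~\ref{thm:order}, the smallest first layer that suffices to memorize every labelled $\theta$-separated set of at most $N$ points in $S^{d-1}$ has order $\theta^{-1}\min\{d,\log N\}$ neurons. The lower bound holds whatever the number and size of the later layers. \qed
\end{corollary}

In particular, the first layer of the network built in \cite{RSPK} has optimal width up to a constant when $d\ge\log N$.

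\subsection{One-bit compressed sensing with generative priors}

Let $G:\R^k\to S^{n-1}$ be $L$-Lipschitz, and let $B(r)\subset\R^k$ be the centered ball of radius $r$. The task is to recover every signal $x\in G(B(r))$ from the signs of $m$ linear measurements, up to Euclidean error $\e$. Liu, Gomes, Tiwari and Scarlett \cite{LGTS} proved that
\begin{equation}\label{eq:LGTS}
C\,\frac k\e\,\log\frac{Lr}{\e^2}
\end{equation}
Gaussian measurements suffice, and that for some $G$ every measurement scheme needs $c\,(k\log(Lr)+k/\e)$ of them. Referring to work on sparse vectors \cite{FGM}, they left open whether non-Gaussian measurements can turn the product into a sum \cite[Remark 4]{LGTS}. In general they cannot, even if the measurements are allowed offsets.

\begin{corollary}[Generative priors]\label{cor:generative}
Let $0<\e\le1/40$, $n\ge2$, $Lr\ge40$ and $k\log(Lr)\ge4\log(1/\e)$. There is an $L$-Lipschitz map $G:\R^k\to S^{n-1}$ with the following property. If $\A$ is an arrangement of size $m$ and some decoder recovers every $x\in G(B(r))$ from $s_\A(x)$ up to error $\e$, then
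$$
m\ge c\,\e^{-1}\min\{n,\ k\log(Lr)\}.
$$
\end{corollary}

This matches \eqref{eq:LGTS} up to a constant when $Lr\ge1/\e$, $k\ge4$ and $n\ge k\log(Lr)$.

\subsection{Optimality}

Let $M(N,\theta)$ be the least size of an arrangement that suffices to isolate {\em all} points of any $\theta$-separated set of at most $N$ points, with no restriction on the dimension. For fixed $\theta$, Theorem~\ref{thm:sharp}(b)(ii) and the union bound over pairs give
$$
\frac{2-o(1)}{\kappa(\theta)}\ \le\ \frac{M(N,\theta)}{\log N}\ \le\ \frac{2+o(1)}{\log\big(\pi/(\pi-\theta)\big)} .
$$
So isolating the last few points at least doubles the cost. The ratio of the two constants tends to $1$ as $\theta\to\pi/2$, and to about $1.6$ as $\theta\to0$. We do not determine the constant for this version of the problem. Nor do we treat the range $N<\theta^{-2}$ in Theorem~\ref{thm:order}.

\subsection{Related work: memorization}

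Baum \cite{Baum} showed that about $N/d$ first-layer neurons are sufficient, and sometimes necessary, for points in general position. Boland and Urrutia \cite{BU} obtained bounds of the same order for isolating all such points. Vershynin \cite{V} showed that deep threshold networks need far fewer neurons when the points are separated. Rajput et al.\ \cite{RSPK} reduced the dependence on the separation from exponential to almost linear, and related the first layer to the geometric problem above. Their hard examples are unions of clusters around random centers, and we borrow this form of example from them. Upper bounds for random first layers that adapt to the geometry of the two classes appear in \cite{DGJS, DFG}.

\subsection{Related work: binary embeddings}

One may ask for more than distinct sign vectors, namely that Hamming distances reproduce all angles up to an additive error $\delta$. Yi, Caramanis and Price \cite{YCP} showed that embeddings chosen independently of the data then need order $\delta^{-2}\log N$ bits. Their bounds apply to arbitrary binary codes. Ours must use the geometry of halfspaces, since an arbitrary code tells $N$ points apart with $\lceil\log_2N\rceil$ bits.

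\subsection{Overview of the argument}

Both directions are governed by one configuration: a large cluster of equidistant points around a random center. For such a cluster we replace the indicator of a halfspace by a soft version, the probability that a point of the cluster falls in the halfspace. The entropy of this probability measures how much the halfspace does to break up the cluster.

In Section~\ref{sec:random} a comparison inequality shows that the equidistant cluster is the worst case for random hyperplanes, and we compute what happens for it. Section~\ref{sec:grids} gives the bound $Cd/\theta$.

For the lower bounds, a single cluster is not enough, because the hyperplanes could all be aimed at its center. In Section~\ref{sec:many} we show that many independent clusters take this freedom away. It then remains to study one random cluster against a fixed arrangement. Subadditivity of entropy gives the right order in Section~\ref{sec:order}. The sharp threshold needs concentration, which can fail when many normals point in similar directions. In Section~\ref{sec:sharp} we restore it by conditioning on a bounded number of principal components.

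\subsection{Notation}

Logarithms are natural, and $|x|$ is the Euclidean norm of a vector $x$. The letters $C,c,C_1,c_1$ stand for positive absolute constants; $C$ and $c$ may differ between occurrences. We write $P_U$ for the orthogonal projection onto $U$.

We use two standard estimates for a uniform point $z\in S^{n-1}$ and a fixed unit vector $u$. First, $\P\{\ip zu\ge t\}\le e^{-nt^2/2}$ for $t\ge0$. Second, the angle between $z$ and $u$ is at most $\varphi\le\pi/2$ with probability at most $\sin^{n-1}\varphi$.

Adding a halfspace to an arrangement cannot increase its error. So in the lower bounds we may take the size to be exactly the largest one allowed.

\section{Separation by random hyperplanes}\label{sec:random}

A function $f:\{0,1\}^N\to\R$ is {\em supermodular} if
$$
f(b+e_j+e_k)-f(b+e_j)-f(b+e_k)+f(b)\ge0\qquad\text{whenever } j\ne k \text{ and } b_j=b_k=0 .
$$
The following form of Slepian's inequality \cite{Slepian} is known; see \cite{Muller}. We include the short proof. For $u\in\R^N$, let $\beta(u)\in\{0,1\}^N$ have coordinates $\one_{\{u_j\ge0\}}$.

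\begin{lemma}[Comparison]\label{lem:slepian}
Let $X,Y$ be centered Gaussian vectors in $\R^N$ whose coordinates have unit variance, and suppose that $\E X_jX_k\le\E Y_jY_k$ for all $j,k$. Then $\E f(\beta(X))\le\E f(\beta(Y))$ for every supermodular $f$.
\end{lemma}

\begin{proof}
Extend $f$ multilinearly to $[0,1]^N$. Its mixed second derivatives are averages of the differences above, so they are nonnegative. Soften the signs by setting
$$
f_\eta(u)=f\big(\Phi(u_1/\eta),\ldots,\Phi(u_N/\eta)\big),\qquad\eta>0 .
$$
Then $\partial_j\partial_kf_\eta\ge0$ for $j\ne k$. Take $X$ and $Y$ independent and put $X_t=\sqrt{1-t}\,X+\sqrt t\,Y$. Gaussian integration by parts gives
$$
\frac{d}{dt}\,\E f_\eta(X_t)=\frac12\sum_{j\ne k}\big(\E Y_jY_k-\E X_jX_k\big)\,\E\,\partial_j\partial_kf_\eta(X_t)\ge0 .
$$
Hence $\E f_\eta(X)\le\E f_\eta(Y)$. Almost surely no coordinate vanishes, so the claim follows by bounded convergence as $\eta\to0$.
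\end{proof}

With $\sigma$ as in \eqref{eq:kappa} and $p=\Phi(\sigma Z)$, define
$$
\gamma(\lambda)=\E\big[p^{1+\lambda}+(1-p)^{1+\lambda}\big],\qquad 0\le\lambda\le1 .
$$
The use of a fractional moment in the next proof follows Gallager \cite{Gallager}.

\begin{proposition}[Random arrangements]\label{prop:random}
Let $0<\theta<\pi/2$ and $0<\lambda\le1$. Let $\X$ be a $\theta$-separated set of $N$ points. Consider the halfspaces $\{\ip{a_i}{x}\ge0\}$, where $a_1,\ldots,a_m$ are independent standard Gaussian vectors. The expected number of points of $\X$ that are not isolated is at most
$$
\frac{N^{1+\lambda}\,\gamma(\lambda)^m}{2^\lambda-1}.
$$
\end{proposition}

\begin{proof}
Let $\X=\{x_1,\ldots,x_N\}$, and let $B$ be the $m\times N$ binary matrix whose $j$-th column is the sign vector of $x_j$. Let $n_j$ be the number of columns equal to the $j$-th one. With the convex function $\phi(s)=s^{1+\lambda}-s$, put
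$$
F(B)=\sum_{j=1}^N(n_j^\lambda-1)=\sum_{D}\phi(|D|),
$$
where $D$ runs over the classes of equal columns. Each point that is not isolated contributes at least $2^\lambda-1$ to the first sum. So it suffices to show that $\E F(B)\le N^{1+\lambda}\gamma(\lambda)^m$.

Fix all rows but one, and let $D$ now run over the classes that the fixed rows determine. As a function of the remaining row $b$,
$$
F=\sum_D\Big[\phi\Big(\sum_{j\in D}b_j\Big)+\phi\Big(|D|-\sum_{j\in D}b_j\Big)\Big].
$$
This is supermodular because $\phi$ is convex. The $i$-th row of $B$ is $\beta(X)$ for the Gaussian vector $X=(\ip{a_i}{x_j})_j$, whose correlations are at most $\rho=\cos\theta$. By Lemma~\ref{lem:slepian}, applied to one row at a time, $\E F$ does not decrease if we replace $B$ by the matrix with entries
$$
B_{ij}=\one_{\{\sqrt\rho\,Z_i+\sqrt{1-\rho}\,Z_{ij}\ge0\}},
$$
where all $Z_i$ and $Z_{ij}$ are independent standard normal variables.

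Condition on $Z_1,\ldots,Z_m$. The entries are now independent, and those in row $i$ equal $1$ with probability $p_i=\Phi(\sigma Z_i)$. Condition also on the $j$-th column, and let $\pi_i=p_i$ if $B_{ij}=1$ and $\pi_i=1-p_i$ otherwise. Then $n_j-1$ has mean $(N-1)\prod_i\pi_i$. Since $n_j^\lambda-1\le(n_j-1)^\lambda$, Jensen's inequality bounds the conditional mean of $n_j^\lambda-1$ by $N^\lambda\prod_i\pi_i^\lambda$. The $\pi_i$ are independent and $\E\pi_i^\lambda=\gamma(\lambda)$. Summing over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
We have $\gamma(0)=1$ and $\gamma'(0)=-\E h(p)=-\kappa$. So we can fix $\lambda\in(0,1]$ with $\log\gamma(\lambda)\le-\lambda\kappa/(1+\e/2)$. For $m\ge(1+\e)\kappa^{-1}\log N$ this gives
$$
N^\lambda\gamma(\lambda)^m\le N^{-\lambda\e/(2+\e)} .
$$
The claim follows from Proposition~\ref{prop:random}.
\end{proof}

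\begin{remark}[Isolating all points]\label{rem:union}
The number $\gamma(1)$ is the probability that two standard normal variables with correlation $\cos\theta$ have the same sign, which is $1-\theta/\pi$. So the case $\lambda=1$ is the usual union bound. It shows that some arrangement of size $m$ isolates all points as soon as $N^2(1-\theta/\pi)^m<1$. This holds for $m=\lceil2\pi\theta^{-1}\log N\rceil$.
\end{remark}

\section{Proof of Theorem~\ref{thm:order}(a) by parallel cuts}\label{sec:grids}

Remark~\ref{rem:union} settles the case $\Lambda=\log N$. For $\Lambda=d$ we separate all distant pairs in the unit ball at once. Since points of the sphere at angle at least $\theta$ are at distance at least $2\theta/\pi$, the next statement completes the proof of Theorem~\ref{thm:order}(a).

\begin{proposition}[Cells of small diameter]
For $0<\delta\le1$ there is an arrangement of size at most $Cd/\delta$ in $\R^d$ that separates any two points of the unit ball at distance at least $\delta$.
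\end{proposition}

\begin{proof}
Let $A$ be an $n\times d$ matrix with independent standard Gaussian rows $a_i$. By a lemma of Plan and Vershynin \cite[Lemma 2.1]{PV}, applied to the sphere,
$$
\E\sup_{|u|=1}\Big|\frac1n\sum_{i=1}^n|\ip{a_i}{u}|-\sqrt{2/\pi}\,\Big|\le4\sqrt{d/n}.
$$
Also $\E\|A\|\le\sqrt n+\sqrt d$; see \cite[Section 7.3]{HDP}. Take $n=Cd$ with $C$ a large integer. By Markov's inequality we can fix $A$ so that
\begin{equation}\label{eq:frame}
\sum_{i=1}^n|\ip{a_i}{u}|\ge0.7\,n\qquad\text{and}\qquad\sum_{i=1}^n\ip{a_i}{u}^2\le4n\qquad\text{for all unit vectors }u .
\end{equation}
Use the halfspaces $\{\ip{a_i}{x}\ge j\delta/4\}$ for $i\le n$ and all integers $j$ with $|j|\delta/4\le21$.

Let $x,x'$ lie in the unit ball with $|x-x'|\ge\delta$, and put $u=(x-x')/|x-x'|$. By \eqref{eq:frame}, the set $I=\{i:|\ip{a_i}{x}|>20\}$ has at most $n/100$ elements. The Cauchy--Schwarz inequality then gives $\sum_{i\in I}|\ip{a_i}{u}|\le n/5$. So some $i\notin I$ satisfies $|\ip{a_i}{u}|\ge1/2$. For this $i$, the number $\ip{a_i}{x}$ lies in $[-20,20]$ and differs from $\ip{a_i}{x'}$ by at least $\delta/2$. One of the thresholds lies strictly between the two numbers.
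\end{proof}

\section{Toward the lower bounds: from one cluster to many}\label{sec:many}

By a {\em cluster} we mean a random list $\xi$ of $K$ labelled points in $\R^d$. The following lemma lets us fix the arrangement before the cluster is drawn.

\begin{lemma}[Many clusters]\label{lem:many}
For each arrangement $\A$ of size $m\ge1$, let $F_\A(\xi)\in[0,1]$ be a measurable function of $\xi$ that depends on $\A$ only through the sign vectors of the points of $\xi$. Suppose that $\E F_\A(\xi)\ge\mu$ for every $\A$. Let $\xi_1,\ldots,\xi_Q$ be independent copies of $\xi$. Then, with probability at least $3/4$,
$$
\frac1Q\sum_{l=1}^QF_\A(\xi_l)\ \ge\ \mu-C\sqrt{\frac{md\log(2QK)}{Q}}\qquad\text{for all }\A .
$$
\end{lemma}

\begin{proof}
On a finite set, every halfspace agrees with one that has rational coefficients. So we may restrict to the countable family of rational arrangements. By symmetrization with independent random signs $\epsilon_l$,
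$$
\E\sup_\A\Big|\frac1Q\sum_lF_\A(\xi_l)-\E F_\A(\xi)\Big|\le2\,\E\sup_\A\Big|\frac1Q\sum_l\epsilon_lF_\A(\xi_l)\Big| .
$$
Condition on the clusters. By Sauer's lemma, halfspaces cut out at most $(QK+1)^{d+1}$ subsets of their $QK$ points. So the vector $(F_\A(\xi_l))_{l\le Q}$ takes at most $(QK+1)^{m(d+1)}$ values. Hoeffding's inequality and a union bound over these values show that the right side is at most $C\sqrt{md\log(2QK)/Q}$. Now apply Markov's inequality.
\end{proof}

Our labelled sets will be unions of clusters. Any function of the sign vector makes at least $K\err(\A,\xi_l)$ mistakes on the cluster $\xi_l$, so lower bounds on the errors of the clusters add up.

\section{Proof of Theorem~\ref{thm:order}(b) by an entropy argument}\label{sec:order}

\subsection{One cluster}

Let $r\ge3$ and $0<\alpha<\pi/2$. Draw a center $z$ uniformly from $S^{r-1}$. Given $z$, draw $w_1,\ldots,w_K$ independently and uniformly from the unit sphere of $z^\perp$, and put
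\begin{equation}\label{eq:cluster}
x_j=z\cos\alpha+w_j\sin\alpha .
\end{equation}
Give the points independent uniformly random labels, and call the resulting cluster $\xi$. For a halfspace $H$, let $q_H(z)=\P\{x_1\in H\mid z\}$.

\begin{lemma}[Entropy of one cut]\label{lem:cut}
Every halfspace $H$ satisfies $\E\,h(q_H(z))\le C_1\tan\alpha$.
\end{lemma}

\begin{proof}
Write $H=\{\ip ax\ge b\}$ with $|a|=1$. Given $z$, the variable $\ip a{x_1}$ has mean $\ip az\cos\alpha$ and variance at most $\sin^2\alpha/(r-1)$. Put
$$
t=\frac{\sqrt{r-1}\,\big(\ip az\cos\alpha-b\big)}{\sin\alpha}.
$$
Chebyshev's inequality gives $\min\{q_H,1-q_H\}\le t^{-2}$. The density of $\ip az$ is at most $\sqrt r$, so the density of $t$ is at most $2\tan\alpha$. Therefore
$$
\E\,h(q_H(z))\le2\tan\alpha\int_\R h\big(\min\{\tfrac12,t^{-2}\}\big)\,dt ,
$$
and the integral is finite.
\end{proof}

\begin{lemma}[Error on one cluster]\label{lem:one}
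Let $K\ge2$. Every arrangement $\A$ of size $m$ satisfies
$$
\E\err(\A,\xi)\ge\frac16\Big(1-\frac{C_1m\tan\alpha}{\log K}\Big).
$$
\end{lemma}

\begin{proof}
Fix the points. Let $\iota$ be the fraction of them that are isolated, and let $p_i$ be the fraction in the $i$-th halfspace $H_i$. Consider the sign vector of a uniformly chosen point. Each isolated point contributes $K^{-1}\log K$ to its entropy, so subadditivity of entropy gives
$$
\iota\log K\le\sum_{i=1}^mh(p_i).
$$
Since $\E(p_i\mid z)=q_{H_i}(z)$ and $h$ is concave, Lemma~\ref{lem:cut} yields $\E\iota\le C_1m\tan\alpha/\log K$.

A cell with $s\ge2$ points contains $\lfloor s/2\rfloor\ge s/3$ disjoint pairs. Each pair receives opposite labels with probability $1/2$, and then forces a mistake. So the expected error, given the points, is at least $(1-\iota)/6$.
\end{proof}

\subsection{Assembling the example}

Put $r=\min\{d,\lfloor\log N\rfloor\}$, so that $r\ge\Lambda/2$. Let $r_0$ be a large absolute constant.

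Suppose first that $r<r_0$. Take $n=2\lfloor\pi/\theta\rfloor\le N$ equally spaced points on a great circle, with alternating labels. Split them into $n/2$ pairs of neighbors. A halfspace meets the circle in an arc, so it separates at most two of these pairs. Hence every arrangement of size at most $n/8$ has error at least $1/4$. As $\Lambda\le2r_0$, this proves the claim when $c$ is small enough.

Now let $r\ge r_0$. We work in a subspace $\R^r\subseteq\R^d$. A halfspace of $\R^d$ either restricts to a halfspace of $\R^r$ or separates no points of it. Choose
$$
\sin\alpha=\theta,\qquad K=\lfloor e^{r/40}\rfloor,\qquad Q=\lceil r^4\theta^{-3/2}\rceil,\qquad m=\lfloor c_1r/\theta\rfloor .
$$
For large $r$ we have $\log K\ge r/50$, and also $\alpha\le\tan\alpha\le2\theta$. So we can fix an absolute constant $c_1\in(0,1]$ for which Lemma~\ref{lem:one} gives $\E\err(\A,\xi)\ge0.15$ for every $\A$ of size $m$. We take $r_0$ large enough that $m\ge1$.

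Call the cluster {\em good} if $\ip{w_j}{w_k}\le1/2$ for all $j\ne k$. In a good cluster $|x_j-x_k|\ge\sin\alpha=\theta$, so it is $\theta$-separated. A cluster fails to be good with probability at most $K^2e^{-(r-1)/8}\le0.025$. Thus the function
$$
F_\A(\xi)=\err(\A,\xi)\cdot\one_{\{\xi\text{ is good}\}}
$$
has mean at least $0.125$.

Draw $Q$ independent clusters. Since $\log(2QK)\le C(r+\log(1/\theta))\le Cr\theta^{-1/2}$, we have
$$
\frac{mr\log(2QK)}{Q}\le\frac Cr .
$$
By Lemma~\ref{lem:many}, with probability at least $3/4$,
\begin{equation}\label{eq:average}
\frac1Q\sum_{l=1}^QF_\A(\xi_l)\ge0.1\qquad\text{for all }\A\text{ of size }m .
\end{equation}
The probability that two of the centers form an angle of at most $5\theta$ is bounded by
$$
Q^2(5\theta)^{r-1}\le500\,r^8(5\theta)^{r-4}\le500\,r^8\,2^{4-r}<1/4 .
$$
So we can fix clusters that satisfy \eqref{eq:average} and whose centers form angles greater than $5\theta$.

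Let $\X$ be the union of the good clusters. Points of different clusters form angles of at least $5\theta-2\alpha\ge\theta$, so $\X$ is $\theta$-separated. Using $\theta^{-2}\le N$ and $r_0\le r\le\log N$, we get
$$
|\X|\le QK\le2(\log N)^4N^{3/4+1/40}\le N .
$$
By \eqref{eq:average}, every function of the sign vector of an arrangement of size $m$ makes at least $QK/10\ge|\X|/10$ mistakes on $\X$. This proves Theorem~\ref{thm:order}(b). \qed

\section{Proof of Theorem~\ref{thm:sharp}(b) by counting typical cells}\label{sec:sharp}

\subsection{Typical cells}

The function $h\circ\Phi$ is even and decreases on $[0,\infty)$, so it is a mixture of indicators of symmetric intervals. Among intervals of a given length, the symmetric one has the largest Gaussian measure. Hence, in the notation of \eqref{eq:kappa},
\begin{equation}\label{eq:offset}
\E\,h\big(\Phi(\sigma Z-b)\big)\le\kappa(\theta)\qquad\text{for all }b\in\R .
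\end{equation}
This bounds the entropy of each sign. The next lemma turns it into a bound that holds with high probability, however the signs depend on each other.

\begin{lemma}[Typical cells]\label{lem:typical}
Let $0<\theta<\pi/2$, $\rho=\cos\theta$ and $0<\e<1$, and let $m\ge m_0(\theta,\e)$. Let $g,g'$ be independent standard Gaussian vectors in $\R^d$, and put $X=\sqrt\rho\,g+\sqrt{1-\rho}\,g'$. For every arrangement $\A$ of size $m$ there are sets $T(g)\subseteq\{0,1\}^m$ such that
$$
|T(g)|\le e^{(\kappa(\theta)+\e)m}\qquad\text{and}\qquad\P\{s_\A(X)\in T(g)\}\ge1-\e .
$$
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(\theta)$ and $S=s_\A(X)$, and normalize so that $|a_i|=1$. We use small parameters $\tau,\eta,\delta$ that depend only on $\theta$ and $\e$, with $1/\tau\ge2$ an integer.

\smallskip
{\em Principal components.} The matrix $\sum_ia_ia_i^{\mathsf T}$ has trace $m$. Let $U$ be the span of its eigenvectors with eigenvalue greater than $\delta m$, so that $\dim U\le1/\delta$. Put $v_i=a_i-P_Ua_i$. The matrix $\sum_iv_iv_i^{\mathsf T}$ has norm at most $\delta m$ and trace at most $m$, so
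\begin{equation}\label{eq:gram}
\sum_{i,j}\ip{v_i}{v_j}^2\le\delta m^2 .
\end{equation}

\smallskip
{\em A code for the signs.} Let $q_i=\P\{S_i=1\mid g,P_Ug'\}$. Explicitly,
$$
q_i=\Phi\Big(\frac{V_i}{\sqrt{1-\rho}\,|v_i|}\Big),\qquad V_i=\sqrt\rho\,\ip{a_i}{g}+\sqrt{1-\rho}\,\ip{a_i}{P_Ug'}-b_i ,
$$
with the convention that $q_i=\one_{\{V_i\ge0\}}$ if $v_i=0$. Divide $[0,1]$ into the intervals $[j\tau,(j+1)\tau)$, the last one closed, and let $\hat q_i$ be the midpoint of the interval containing $q_i$. Define
$$
\ell_i=-S_i\log\hat q_i-(1-S_i)\log(1-\hat q_i),\qquad 0\le\ell_i\le\log(2/\tau).
$$
Relative entropy is at most the $\chi^2$-divergence, so
\begin{equation}\label{eq:length}
\E(\ell_i\mid g,P_Ug')\le h(q_i)+\frac{(q_i-\hat q_i)^2}{\hat q_i(1-\hat q_i)}\le h(q_i)+\tau .
\end{equation}
We claim that, with probability at least $1-\e$,
\begin{equation}\label{eq:total}
\sum_{i=1}^m\ell_i\le(\kappa+\e/2)\,m .
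\end{equation}

\smallskip
{\em Indices with $|v_i|\le\eta$.} The variable $V_i$ is normal with variance at least $\rho$, so
$$
\E\,h(q_i)\le\frac{\eta}{\sqrt{2\pi\rho}}\int_\R h(\Phi(t))\,dt .
$$
Choose $\tau$ and $\eta$ so small that this bound plus $\tau$ is at most $\e^2/8$. By \eqref{eq:length} and Markov's inequality, these indices contribute at most $\e m/4$ to the sum, with probability at least $1-\e/2$.

\smallskip
{\em Indices with $|v_i|>\eta$.} Condition on $P_Ug$ and $P_Ug'$, and put $u_i=v_i/|v_i|$. Now $\ell_i$ is a function of the standard Gaussian pair $(\ip{u_i}{g},\ip{u_i}{g'})$, and $q_i=\Phi(\sigma\ip{u_i}{g}-b)$ for some constant $b$. By \eqref{eq:offset} and \eqref{eq:length}, the conditional mean of $\ell_i$ is at most $\kappa+\tau\le\kappa+\e/8$.

The pairs for $i$ and $j$ have cross-covariance $\ip{u_i}{u_j}$ times the identity. Expanding in Hermite polynomials shows that square-integrable functions of them have correlation at most $|\ip{u_i}{u_j}|$; this is Gebelein's inequality. By \eqref{eq:gram} and the Cauchy--Schwarz inequality, the conditional variance of the sum of these $\ell_i$ is at most
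$$
\log^2(2/\tau)\,\eta^{-2}\sum_{i,j}|\ip{v_i}{v_j}|\le\log^2(2/\tau)\,\eta^{-2}\sqrt\delta\,m^2 .
$$
Choose $\delta$ small enough. By Chebyshev's inequality, these indices contribute at most $(\kappa+\e/4)m$, with probability at least $1-\e/2$. This proves \eqref{eq:total}.

\smallskip
{\em Counting.} Fix $g$, and let $P_Ug'$ range over $U$. The vector $\hat q=(\hat q_i)_i$ is determined by the conditions $q_i\ge j\tau$ for $1\le j<1/\tau$. There are at most $m/\tau$ of these, and each defines a halfspace of $U$ or is constant on $U$. So $\hat q$ takes at most $(m/\tau+1)^{1/\delta}$ values.

For each value of $\hat q$, the numbers $\exp(-\sum_i\ell_i)$ form a probability distribution on the vectors $S\in\{0,1\}^m$. So at most $e^{(\kappa+\e/2)m}$ vectors satisfy \eqref{eq:total}. Let $T(g)$ be the union of these sets of vectors over all values of $\hat q$. Then $S\in T(g)$ whenever \eqref{eq:total} holds, and for large $m$
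$$
|T(g)|\le(m/\tau+1)^{1/\delta}e^{(\kappa+\e/2)m}\le e^{(\kappa+\e)m}. \qedhere
$$
\end{proof}

\subsection{The example}

In the rest of this section, limits refer to $N\to\infty$ with $\theta$ and $\e$ fixed, and all estimates are uniform in the arrangement. The function $\kappa$ is continuous, so we can fix $\theta'\in(\theta,\pi/2)$ with $\kappa(\theta')\le(1+\e/8)\kappa$. Put
$$
\rho'=\cos\theta',\qquad d=\lceil\log^4N\rceil,\qquad Q=\lceil\log^7N\rceil,\qquad K=\lfloor N/Q\rfloor=N^{1-o(1)} .
$$
Let $g,g_1,\ldots,g_K$ be independent standard Gaussian vectors in $\R^d$. The cluster $\xi$ consists of the points
$$
x_j=X_j/|X_j|,\qquad X_j=\sqrt{\rho'}\,g+\sqrt{1-\rho'}\,g_j ,
$$
with independent uniformly random labels. Let $\X$ be the union of $Q$ independent clusters.

The inner product of two of the vectors $X_j$, divided by $d$, is an average of $d$ independent subexponential variables. Its mean is $1$ for equal vectors, $\rho'$ within a cluster, and $0$ across clusters. We have $\rho'<\cos\theta$ and $d/\log N\to\infty$. So Bernstein's inequality and a union bound show that $\X$ is $\theta$-separated with probability $1-o(1)$.

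Fix an arrangement $\A$ with unit normals whose size $m$ has order $\log N$. Let $\A'$ be obtained from $\A$ by multiplying all offsets by $\sqrt d$. We claim that
\begin{equation}\label{eq:normalize}
\P\{s_\A(x_1)\ne s_{\A'}(X_1)\}=o(1).
\end{equation}
Put $\zeta=d^{-1/3}$. By Chebyshev's inequality, $\big||X_1|/\sqrt d-1\big|\le\zeta$ except with probability $2/(d\zeta^2)$. On this event, the $i$-th signs can differ only if $|\ip{a_i}{X_1}-b_i'|\le\zeta|b_i'|$, where $b_i'=b_i\sqrt d$. As $\ip{a_i}{X_1}$ is standard normal, this has probability at most $2\zeta|b_i'|e^{-b_i'^2/8}\le C\zeta$. Since $m\zeta\to0$, we obtain \eqref{eq:normalize}.

Now apply Lemma~\ref{lem:typical} to $\A'$, with angle $\theta'$ and with $\e\kappa/8$ in place of $\e$. Together with \eqref{eq:normalize} and $\kappa<1$, it gives sets $T(g)$ such that, for large $N$,
\begin{equation}\label{eq:T}
|T(g)|\le e^{(1+\e/4)\kappa m}\qquad\text{and}\qquad\P\{s_\A(x_j)\in T(g)\}\ge1-\e/4 .
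\end{equation}
Note also that the deviation term in Lemma~\ref{lem:many} is $O(\log^{-1/2}N)$ for our choice of parameters.

\subsection{Proof of property (i)}

Let $m=\lfloor(1-\e)\kappa^{-1}\log N\rfloor$. Then \eqref{eq:T} gives $|T(g)|\le N^{1-\e/2}=o(K)$.

Condition on $g$ and on the points. In a cell with $s$ points, the expected number of points with the minority label is at least $s/2-\sqrt s/2$. Sum this over the cells in $T(g)$. By the Cauchy--Schwarz inequality, the square roots add up to at most $\sqrt{|T(g)|\,K}$. Taking expectations, we get
$$
\E\err(\A,\xi)\ge\tfrac12(1-\e/4)-o(1)\ge\tfrac12-\e/2 .
$$
By Lemma~\ref{lem:many} with $F_\A(\xi)=\err(\A,\xi)$, property (i) holds with probability at least $3/4$.

\subsection{Proof of property (ii)}

Let $m=\lfloor(2-\e)\kappa^{-1}\log N\rfloor$. Now \eqref{eq:T} gives $|T(g)|\le N^{2-\e/2}$. Given $g$, the sign vectors of the $K$ points are independent with a common law $(p_s)$. By \eqref{eq:T} and Markov's inequality, with probability at least $1/2$ this law gives mass at least $1/2$ to $T(g)$. Fix such a $g$. Then
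$$
\omega:=\sum_sp_s^2\ge\frac1{4|T(g)|},\qquad\text{so}\qquad K^2\omega\to\infty .
$$
Let $Y$ count the pairs of points that share a cell and have opposite labels. Then $\E Y=\binom K2\omega/2\ge K^2\omega/8$. Disjoint pairs are independent. Two pairs with one common point are both counted with probability at most $\sum_sp_s^3\le\omega^{3/2}$. Hence
$$
\Var Y\le\E Y+K^3\omega^{3/2}\le\E Y+(8\,\E Y)^{3/2},
$$
and Chebyshev's inequality gives $\P\{Y=0\mid g\}=o(1)$.

So $\P\{\err(\A,\xi)>0\}\ge1/3$ for large $N$. Apply Lemma~\ref{lem:many} to the indicator of this event. With probability at least $3/4$, every arrangement of size $m$ has positive error on some cluster, and hence on $\X$.

Properties (i) and (ii) and $\theta$-separation therefore hold together with probability at least $1/2-o(1)$. This proves Theorem~\ref{thm:sharp}(b). \qed

\section{Proof of Corollary~\ref{cor:generative} on generative priors}

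Put $\theta=4\e\le1/10$ and $N=\lfloor(Lr)^{k/2}\rfloor$. The assumptions give $N\ge\lfloor\e^{-2}\rfloor\ge\theta^{-2}$ and $\log N\ge c\,k\log(Lr)$. Let $\{x_1,\ldots,x_{N'}\}\subset S^{n-1}$, with $N'\le N$, be the set from Theorem~\ref{thm:order}(b) for $d=n$.

A maximal subset of $B(r)$ with mutual distances at least $2\pi/L$ has at least $(Lr/2\pi)^k$ points, by comparing volumes. This is at least $N$ because $Lr\ge40>(2\pi)^2$. Choose $u_1,\ldots,u_{N'}$ from such a subset.

Fix $e\in S^{n-1}$, and let $\gamma_j:[0,\pi]\to S^{n-1}$ be a path of speed at most one from $x_j$ to $e$. Define
$$
G(u)=\gamma_j\big(L|u-u_j|\big)\quad\text{if }|u-u_j|<\pi/L\text{ for some }j,\qquad G(u)=e\quad\text{otherwise}.
$$
The open balls in this definition are disjoint. The map $G$ is continuous, $L$-Lipschitz on each ball and constant elsewhere, so it is $L$-Lipschitz on $\R^k$. Moreover, $G(u_j)=x_j$.

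The points $x_j$ are at mutual distances at least $2\theta/\pi>2\e$. If a decoder recovers each of them up to error $\e$, then their sign vectors are distinct, so the arrangement has error zero on this set. By Theorem~\ref{thm:order}(b),
$$
m>c\,\theta^{-1}\min\{n,\log N\}\ge c\,\e^{-1}\min\{n,k\log(Lr)\}.
$$
This proves the corollary. \qed

\end{document}
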